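\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cond}[2]{\begin{equation}\label{#1}\parbox{0.86\textwidth}{#2}\end{equation}}
\newcommand{\entry}{\par\smallskip\noindent\hangindent=36pt }

\title[Mill's liberal principle and unanimity]{Mill's Liberal Principle and Unanimity without Separability or Cardinal Agreement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Green proved that Mill's liberal principle and Pareto's criterion rank social states identically in a community of nonpaternalistic agents who have separable preferences and agree about cardinal comparisons of interests. This paper gives a necessary and sufficient condition for that coincidence, without separability or cardinal agreement and on more general domains. Some change must advance everyone's interest and be preferred by everyone, and every group whose members have locally identical preferences must be nonpaternalistic. When no two agents have locally identical preferences, the second requirement is just individual nonpaternalism. Some provision for such groups is unavoidable: cardinal agreement can simply be deleted from Green's theorem for three agents, but not for four or more.
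\end{abstract}

\maketitle

\section{Introduction}

A change in social arrangements might be defended on the ground that nobody objects to it. It might also be defended on the ground that nobody who objects is harmed by it. The first defense is Pareto's. The second is Mill's (1859), and it requires a notion of a person's objective interest that is distinct from that person's preferences. On its face, the second defense covers many more changes than the first.

Green (2019) showed that the two may nevertheless cover exactly the same changes. His agents are nonpaternalistic, in the sense that no one is ever the sole objector to a change that leaves her own interest intact. His main result, theorem 2, also makes three strong structural assumptions. Preferences must be separable in the interests of the several agents. Agents must agree about the relative sizes of the changes in any one person's interest. Finally, every combination of individual interest levels must be realized by some social state. These assumptions make each utility function a linear combination of common indices of interest, and the proof is an argument about convex cones. Green leaves open whether the conclusion survives nonseparable preferences, or disagreement about cardinal comparisons. He also describes the third assumption as one that ought to be weakened.

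The main result of this paper, theorem \ref{thm:main}, dispenses with the first two assumptions and weakens the third to free disposal. It gives a condition that is necessary as well as sufficient. Call a group of agents a \emph{bloc} on an open set of states if its members rank those states identically. The two criteria coincide if and only if every bloc, treated as one person, is nonpaternalistic, and there is at least one change that advances everybody's interest and that everybody prefers. If no two agents form a bloc, then individual nonpaternalism and one such change are all that is needed. Thus disagreement among agents is no obstacle to the equivalence. The obstacle is exact agreement, which allows two objectors to excuse one another.

It is natural to hope that blocs need not be mentioned at all, so that the first two assumptions could just be struck from Green's theorem. The extent to which this is so is determined exactly, for preferences that are continuous in interests. Both assumptions can be struck only when there are at most two agents. Cardinal agreement alone can be struck if and only if there are at most three (theorems \ref{thm:three} and \ref{thm:four}). The counterexample also shows that the alternative cardinality condition proposed in Green's section 9 cannot, as stated, take the place of the original one.

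\section{The setting of the problem}\label{sec:setting}

There is a set $I=\{1,\dots,n\}$ of agents and a nonempty set $X$ of social states. Agent $i$ has an \emph{interest relation} $W_i$ and a \emph{preference relation} $R_i$ on $X$. Their strict parts are $V_i$ and $P_i$, and the symmetric part of $W_i$ is $E_i$. In the change from $y$ to $x$, agent $i$ \emph{gains} if $xP_iy$ and \emph{loses} if $yP_ix$. The set $X$ carries the \emph{interest topology}, generated by the sets $\{x: xV_iy\}$ and $\{x: yV_ix\}$ for $i\in I$ and $y\in X$.

Five assumptions are in force unless the contrary is stated.
\cond{a:order}{Each $W_i$ and each $R_i$ is complete and transitive.}
\cond{a:based}{If $xE_jy$ for all $j\ne i$, then $xW_iy\iff xR_iy$.}
\cond{a:top}{$X$ is connected and separable, and each $R_i$ has closed graph.}
\cond{a:free}{If $x,y^1,\dots,y^n$ are states with $xW_iy^i$ for all $i$, then some state $z$ satisfies $zE_iy^i$ for all $i$.}
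\cond{a:thick}{Every nonempty open set contains states $x$ and $y$ such that $xV_iy$ for all $i$.}
Assumption \eqref{a:based} is Green's condition that preferences are based on interests. Assumption \eqref{a:top} makes preferences continuous in interests.\footnote{Green allows $X$ to have a finer topology, and supplements it with a hemicontinuity or cartesian-product assumption. The representation that he derives implies \eqref{a:top}. See section \ref{sec:div}.} Assumption \eqref{a:free} is \emph{free disposal} of interests, and \eqref{a:thick} prevents the set of interest profiles from having parts of lower dimension. For example, \eqref{a:free} and \eqref{a:thick} hold if the states are the nonnegative allocations of at most one unit of wealth and each agent's interest is her own wealth.

State $x$ is \emph{Pareto superior} to $y$ if someone gains and no one loses in the change from $y$ to $x$. It is a \emph{liberal successor} of $y$ if there is a coalition $J$ such that
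\[
\forall i\in J\; xR_iy,\qquad \exists j\in J\; xP_jy,\qquad \forall k\notin J\; xW_ky .
\]
Equivalently, someone gains, and every loser $k$ has $xW_ky$. Pareto superiority implies liberal succession. The two criteria \emph{coincide} if the converse holds.

The following conditions, also Green's, are not standing assumptions. Agent $i$ is \emph{nonpaternalistic} if
\cond{c:np}{$xW_iy$ and $\forall j\ne i\; xR_jy$ together imply $xR_iy$.}
An \emph{unambiguous improvement is possible} if
\begin{equation}\label{c:ui}
\exists x\;\exists y\;\forall i\;[xV_iy\text{ and }xP_iy].
\end{equation}
Agent $i$ is \emph{nonmalevolent} if $xR_iy$ whenever $xW_jy$ for all $j$.

Green's theorem 2 derives coincidence from \eqref{a:based}, \eqref{c:np}, \eqref{c:ui}, ordering and topological assumptions, and the following five hypotheses.
\begin{itemize}
\item \emph{Product structure.} For any states $y^1,\dots,y^n$, some $z$ satisfies $zE_iy^i$ for all $i$.
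\item \emph{Idiosyncrasy.} For each $i$, some change advances $i$'s interest and leaves all other interests constant, and some change makes $i$ gain and leaves all other agents indifferent.
\item \emph{Separability.} If two states provide equally for the interest of each member of a group, then no agent's ranking of them depends on the levels at which those interests are held.
\item \emph{Double cancellation.} This supplements separability for agents whose preferences depend on no more than two interests.
\item \emph{Interest cardinality.} Agents who care about $j$'s interest agree, as revealed by their trade-offs, about comparisons between differences in it.
\end{itemize}
The formal statements of the last two will not be needed.

\section{Individuals and blocs contrasted}\label{sec:blocs}

Condition \eqref{c:np} places no restriction on an agent whose preferences are shared by somebody else. Let $X=\R^3$, let the coordinate $x_i$ measure $i$'s interest, and let the utility functions be $p_1=x_1$ and $p_2=p_3=x_2+x_3-x_1$. Then \eqref{c:np} and \eqref{c:ui} hold. An increase in $x_1$ is a liberal succession, but agents 2 and 3 both lose by it.

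Idiosyncrasy excludes this community, but it does not prevent the same thing from happening in a part of $X$. Write $s=x_2+x_3$, and define on $\R^3$
\begin{equation}\label{ex:three}
p_1=x_1,\qquad
(p_2,p_3)=\begin{cases}(se^{x_1},\,se^{x_1})&\text{if }s\le0,\\ (se^{x_2},\,s)&\text{if }s\ge0.\end{cases}
\end{equation}
Each $p_i$ is continuous and strictly increasing in $x_i$. The region $s>0$ is mapped onto $\R\times(0,\infty)^2$, so idiosyncrasy holds. The state $(1,2,2)$ is an unambiguous improvement on $(0,1,1)$.

Agent 1 is clearly nonpaternalistic. Since $p_2$ and $p_3$ both have the sign of $s$, agents 2 and 3 can disagree about two states only if $s>0$ at both. For such states, $x_2\ge y_2$ and $p_3(x)\ge p_3(y)$ imply $p_2(x)\ge p_2(y)$. Also $x_3\ge y_3$ and $p_3(x)<p_3(y)$ imply $x_2<y_2$, and hence $p_2(x)<p_2(y)$. Thus everyone is nonpaternalistic. Yet $(1,-1,0)$ is a liberal successor of $(0,-1,0)$ at which 2 and 3 lose.

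So separability, double cancellation, and interest cardinality cannot all be deleted from Green's theorem when $n=3$. Adding selfish agents gives the same conclusion for larger $n$. When $n\le2$ they can be deleted, because a liberal succession then has at most one loser and \eqref{c:np} forbids a sole loser.

These examples suggest counting like-minded agents as one. A nonempty set $T\subseteq I$ is a \emph{bloc} on an open set $O\subseteq X$ if the relations $R_i$, $i\in T$, have the same restriction to $O$. The set $O$ need not be connected. Say that \emph{blocs are nonpaternalistic} if
\cond{c:bloc}{whenever $T$ is a bloc on $O$, and $x,y\in O$ satisfy $xW_iy$ for all $i\in T$ and $xR_jy$ for all $j\notin T$, then $xR_iy$ for all $i\in T$.}
A single agent is a bloc on $X$, so \eqref{c:bloc} implies \eqref{c:np}. Call preferences \emph{diverse} if no two agents form a bloc on a nonempty open set. For diverse preferences, \eqref{c:bloc} says only that each agent satisfies \eqref{c:np}.

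\section{Equivalence of the welfare criteria: a characterization}\label{sec:main}

The characterization is reached through six lemmas. The first two restate the problem in numerical terms. For vectors, $x\ge y$ and $x\gg y$ denote weak and strict inequality in every coordinate, and $\one=(1,\dots,1)$.

A complete, transitive relation on a connected, separable space has a continuous real representation if its upper and lower contour sets are closed (Debreu 1954, theorem I, credited there to Eilenberg). Choose such a representation $v_i$ of each $W_i$. Put
\[
v=(v_1,\dots,v_n),\qquad D=v(X),\qquad D_i=v_i(X),\qquad \ell_i=\inf D_i\ge-\infty,
\]
and let $U$ be the interior of $D$ in $\R^n$.

\begin{lemma}\label{lem:rep}
The open subsets of $X$ are the preimages under $v$ of the relatively open subsets of $D$. Moreover:
\begin{enumerate}
\item[(a)] Each $D_i$ is an interval. If $x\in D$, $z\le x$, and $z\in\prod_iD_i$, then $z\in D$.
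\item[(b)] $U$ is dense in $D$. Every $x\in U$ satisfies $x\gg\ell$, and $U$ contains every $z$ with $\ell\ll z\le x$.
\item[(c)] Each $R_i$ is represented by $p_i\circ v$ for a continuous $p_i:D\to\R$.
\item[(d)] $p_i$ is strictly increasing in the $i$th coordinate.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $v$ is continuous, and the sets that generate the topology of $X$ are preimages of open half-spaces. This proves the first assertion. It follows that any continuous real function on $X$ is a continuous function of $v$, which gives (c). Part (d) is \eqref{a:based}, and (a) follows from connectedness and \eqref{a:free}.

By \eqref{a:thick}, any open box that meets $D$ contains points $x\gg y$ of $D$. By (a), all points strictly between them lie in $D$, and hence in $U$. So $U$ is dense. If $x\in U$, then $x\pm\varepsilon\one\in D$ for some $\varepsilon>0$. Hence $x\gg\ell$, and by (a) the open set $\{z:\ell\ll z\ll x+\varepsilon\one\}$ lies in $D$.
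\end{proof}

From now on a state is identified with its profile in $D$. Write
\[
d(x,y)=p(x)-p(y),\qquad\text{where }p=(p_1,\dots,p_n).
\]
Consider the following property of a pair $(x,y)$.
\cond{c:M}{If for every $i$ either $x_i\ge y_i$ or $p_i(x)\ge p_i(y)$, then $p(x)\ge p(y)$.}

\begin{lemma}\label{lem:M}
The two criteria coincide if and only if \eqref{c:M} holds for all $x,y\in D$.
\end{lemma}

\begin{proof}
Sufficiency is immediate. Suppose that the criteria coincide. If $x\ge y$, then by lemma \ref{lem:rep}(a) one can pass from $y$ to $x$ within $D$ by raising one coordinate at a time. Each increase is a liberal succession, so $p(x)\ge p(y)$.

Now let $(x,y)$ satisfy the hypothesis of \eqref{c:M}, with $x_j<y_j$ for some $j$. Then $p_j(x)\ge p_j(y)$. Obtain $y'\in D$ by lowering $y_j$ slightly. Since $p(y')\le p(y)$ and $p_j(y')<p_j(y)$, state $x$ is a liberal successor of $y'$. Thus $p(x)\ge p(y')$. Let $y'\to y$.
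\end{proof}

The remainder of the argument concerns the boundary of the open set
\[
G=\{(x,y)\in U^2: d(x,y)\gg0\}.
\]
Let $\partial G$ be its boundary relative to $U^2$. At a pair in $\partial G$ one has $d\ge0$, and the set $T(x,y)=\{i:d_i(x,y)=0\}$ is nonempty. Call $(x,y)\in\partial G$ a \emph{contact pair} if $x_i>y_i$ for every $i\in T(x,y)$.

The next lemma is the step at which blocs appear. It uses \eqref{a:based} only through the fact that each $p_i$ increases strictly in some fixed direction $\xi^i$. For the present, $\xi^i$ is the $i$th unit vector.

\begin{lemma}\label{lem:contact}
If blocs are nonpaternalistic, then there is no contact pair.
\end{lemma}

\begin{proof}
Suppose otherwise, and choose a contact pair $c=(x^*,y^*)$ for which $T=T(c)$ has as few members as possible. Let $N_0\subseteq U^2$ be an open neighborhood of $c$ on which $d_j>0$ for $j\notin T$ and $x_i>y_i$ for $i\in T$. Any $q\in N_0\cap\partial G$ has $T(q)\subseteq T$ and is therefore a contact pair. By minimality,
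\begin{equation}\label{e:min}
T(q)=T\quad\text{for every }q\in N_0\cap\partial G.
\end{equation}

\emph{The members of $T$ agree about pairs near $c$.} Fix $i\in T$. Write the points of $\R^{2n}$ as $c+t(\xi^i,0)+w$, with $w$ orthogonal to $(\xi^i,0)$. On $U^2$ the function $d_i$ is continuous and strictly increasing in $t$, and it vanishes at $c$. Choose first $\delta>0$ and then $\delta'>0$ so that the cylinder
\[
N_i=\{|t|\le\delta,\ \|w\|<\delta'\}
\]
lies in $N_0$ and $d_i>0$ on its face $t=\delta$.

The set $C=\{q\in N_i:d_i(q)>0\}$ is connected, because that face is convex and each point of $C$ is joined to it within $C$ by increasing $t$. The set $C$ meets $G$, because $N_i$ is a neighborhood of $c\in\partial G$. It does not meet $\partial G$, by \eqref{e:min}. Therefore $C\subseteq G$. An interior point of $N_i$ at which $d_i=0$ is a limit of points of $C$. It thus lies in $\partial G$, and \eqref{e:min} shows that $d_j=0$ there for all $j\in T$.

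Choose open sets $O_1\ni x^*$ and $O_2\ni y^*$ with $O_1\times O_2\subseteq\bigcap_{i\in T}N_i$. At a point of $O_1\times O_2$, if one of the numbers $d_i$, $i\in T$, is positive then all are, and if one is zero then all are. So they always have the same sign.

\emph{$T$ is a bloc.} Fix $i\in T$ again. The sets $p_i(O_1)$ and $p_i(O_2)$ are open, since $p_i$ is continuous and strictly increasing along $\xi^i$. Their intersection $H$ contains $p_i(x^*)=p_i(y^*)$. Hence
\[
O=(O_1\cup O_2)\cap p_i^{-1}(H)
\]
is an open set containing $x^*$ and $y^*$. Take $z,z'\in O$. If one lies in $O_1$ and the other in $O_2$, then the members of $T$ rank them alike. If both lie in $O_1$, choose $y\in O_2$ with $p_i(y)=p_i(z')$. All members of $T$ are indifferent between $z'$ and $y$, and they agree about $z$ and $y$. So they agree about $z$ and $z'$. The case of $O_2$ is symmetric. Thus $T$ is a bloc on $O$.

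Finally, let $x=x^*-\varepsilon\xi^i$, with $\varepsilon>0$ small enough that $x\in O\cap O_1$. Agent $i$ loses in the change from $y^*$ to $x$. Since $(x,y^*)\in N_0$, everyone outside $T$ gains, and the interest of everyone in $T$ is advanced. This contradicts \eqref{c:bloc}.
\end{proof}

Let $\Omega=\{(x,y)\in U^2:x\gg y\}$.

\begin{lemma}\label{lem:omega}
The sets $\Omega$ and $U$ are connected. If there is no contact pair and \eqref{c:ui} holds, then $\Omega\subseteq G$.
\end{lemma}

\begin{proof}
Given $(x,y)$ and $(x',y')$ in $\Omega$, choose $a$ and $b$ with $\ell\ll a\ll b$, $b\le y$, and $b\le y'$. By lemma \ref{lem:rep}(b), the segments joining the two given pairs to $(b,a)$ lie in $\Omega$. So $\Omega$ is connected, and so is its projection $U$.

The inequalities in \eqref{c:ui} are strict and $U$ is dense in $D$, so $\Omega$ meets $G$. Any point of $\Omega\cap\partial G$ would be a contact pair. Hence $\Omega\subseteq G$.
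\end{proof}

A liberal succession that is not unanimous can now be deformed into a contact pair.\footnote{Moving one object until it first touches another is the idea of the sliding method for elliptic equations. See Berestycki and Nirenberg (1991).}

\begin{lemma}\label{lem:slide}
If there is no contact pair and $\Omega\subseteq G$, then \eqref{c:M} holds for all $x,y\in U$.
\end{lemma}

\begin{proof}
Suppose that $(x,y)\in U^2$ violates \eqref{c:M}. Choose $a\gg\ell$ with $a\ll x$ and $a\ll y$. Put $y(t)=y+t(a-y)$, which lies in $U$ for $0\le t\le1$. Since $\Omega\subseteq G$, each function $d_i(x,y(t))$ is strictly increasing in $t$ and positive at $t=1$. The minimum of these functions is negative at $t=0$, so it vanishes at some $t^*\in(0,1)$. Then $(x,y(t))\in G$ for $t>t^*$, and $(x,y(t^*))\in\partial G$.

If $d_i(x,y(t^*))=0$, then $d_i(x,y)<0$. The hypothesis of \eqref{c:M} gives $x_i\ge y_i>y_i(t^*)$. Thus $(x,y(t^*))$ is a contact pair, a contradiction.
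\end{proof}

\begin{lemma}\label{lem:bdry}
If there is no contact pair and \eqref{c:ui} holds, then \eqref{c:M} holds for all $x,y\in D$.
\end{lemma}

\begin{proof}
Lemmas \ref{lem:omega} and \ref{lem:slide} apply. First let $x\ge y$. Take $x^r\in U$ converging to $x$, and choose $y_i^r\in(\ell_i,x_i^r)$ within $1/r$ of $\min\{y_i,x^r_i\}$. Then $(x^r,y^r)\in\Omega$ and $y^r\to y$. So $p(x)\ge p(y)$; that is, $p$ is nondecreasing on $D$.

Now let $(x,y)$ satisfy the hypothesis of \eqref{c:M}, and put $K=\{i:y_i>\ell_i\}$. Obtain $y'\in D$ by lowering slightly each coordinate of $y$ in $K$. For $i\in K$, monotonicity and lemma \ref{lem:rep}(d) give $p_i(y')<p_i(y)$. Hence either $x_i>y'_i$ or $p_i(x)>p_i(y')$. These strict inequalities persist when $x$ is replaced by any sufficiently close $x'\in U$. For $i\notin K$, such an $x'$ satisfies $x'_i>\ell_i=y'_i$.

There is now a strict inequality for every agent, and all of them persist when $y'$ is replaced by a sufficiently close $y''\in U$. Lemma \ref{lem:slide} gives $p(x')\ge p(y'')$. Let $y''\to y'$, then $x'\to x$, and then $y'\to y$.
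\end{proof}

\begin{theorem}\label{thm:main}
Under assumptions \eqref{a:order}--\eqref{a:thick}, the following are equivalent.
\begin{enumerate}
\item[(a)] Liberal succession and Pareto superiority coincide.
\item[(b)] Blocs are nonpaternalistic, and every agent is nonmalevolent.
\item[(c)] Blocs are nonpaternalistic, and an unambiguous improvement is possible.
\end{enumerate}
\end{theorem}

\begin{proof}
By lemma \ref{lem:M}, (a) implies \eqref{c:M} for all pairs. Both parts of (b) are special cases of \eqref{c:M}. Under (b), take any $x\gg y$ in $D$ and raise the coordinates one at a time. No one ever loses, and $i$ gains when her own coordinate rises. This proves (c). That (c) implies (a) follows from lemmas \ref{lem:contact}, \ref{lem:bdry}, and \ref{lem:M}.
\end{proof}

\section{Diversity of preferences}\label{sec:div}

In three broad classes of communities, blocs can be left out of the statement.

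\begin{corollary}\label{cor:div}
If preferences are diverse, then the criteria coincide if and only if every agent is nonpaternalistic and an unambiguous improvement is possible.
\end{corollary}

\begin{proof}
The only blocs on nonempty open sets are single agents.
\end{proof}

\begin{corollary}\label{cor:an}
Suppose that $v$ and $p$ can be chosen so that each $p_i$ is real analytic on $U$, with nowhere vanishing gradient. If the relations $R_1,\dots,R_n$ are distinct, then preferences are diverse, and so corollary \ref{cor:div} applies.
\end{corollary}

\begin{proof}
Suppose that $i\ne j$ form a bloc on a nonempty open set, which may be taken inside $U$. There $\nabla p_j$ is a positive multiple of $\nabla p_i$. Since $U$ is connected, analyticity makes the gradients parallel throughout $U$. The multiplier is continuous and never zero, so it is always positive. Using $p_i$ as one of a system of local coordinates, one finds about each point of $U$ a connected open set $O$ on which $p_j=\phi\circ p_i$. Here $\phi$ is analytic, with positive derivative, on the open interval $p_i(O)$.

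Join any two points of $U$ by a finite chain of such sets, each overlapping the next. The corresponding functions $\phi$ can be glued in succession. Indeed, the function constructed so far agrees with the next one on an open interval, and hence on the whole intersection of their domains, which is an interval. The result is a single increasing function, so $i$ and $j$ rank the two points alike.

If $x,y\in D$ and $p_i(x)>p_i(y)$, then density and connectedness of $U$ provide $z,z'\in U$ with $p_i(x)>p_i(z)>p_i(z')>p_i(y)$. Approximating $x$ and $y$ from $U$ gives $p_j(x)\ge p_j(z)>p_j(z')\ge p_j(y)$. By symmetry $R_i=R_j$, a contradiction.
\end{proof}

\begin{corollary}\label{cor:sys}
Suppose that $p_i(x)=F_i\bigl(x_i,(p_j(x))_{j\ne i}\bigr)$ for all $i$ and $x$, where $F_i$ is strictly increasing in its first argument and nondecreasing in the others. Then the criteria coincide if and only if an unambiguous improvement is possible.
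\end{corollary}

\begin{proof}
If $p(x)\ge p(y)$ and $x_i>y_i$, then $p_i(x)>p_i(y)$. So there is no contact pair, and lemmas \ref{lem:bdry} and \ref{lem:M} give sufficiency. Necessity is part of theorem \ref{thm:main}.
\end{proof}

Green's results are contained in the affine case of corollary \ref{cor:an}. He proves his theorem 2 by reducing it to his theorem 1, in which $D$ is a product of nondegenerate intervals and $p$ is an affine function of continuous indices $v$. The interest topology is then coarser than his, so it is connected and separable. Each $v_i$ is continuous in it, because the range of $v_i$ is an interval. Thus \eqref{a:order}--\eqref{a:thick} hold. Idiosyncrasy makes the rows of his coefficient matrix linearly independent, whereas corollary \ref{cor:an} needs only that no two rows be positively proportional. The equivalence of (b) and (c) in theorem \ref{thm:main} likewise extends the discussion of nonmalevolence in his section 6.

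Systems of the kind in corollary \ref{cor:sys} have been studied with other questions in view. Bergstrom (1999) treats benevolent systems by means of dominant-diagonal matrices. Ray and Vohra (2020) and Heifetz, Minelli, and Polemarchakis (2023) allow spite as well as benevolence, and prove that equilibria are efficient. The former assume boundedness and unique solvability for every subcommunity, and the latter impose a P-matrix condition everywhere. Corollary \ref{cor:sys} applies to a continuous solution whether or not it is unique, and \eqref{c:ui} concerns only one pair of states.

There is also a kinship with the theory of inverse isotone maps, from Rheinboldt (1970) to Galichon, Samuelson, and Vernet (2025), since \eqref{c:np} is a substitutes condition on $p^{-1}$. That theory works on rectangles or lattices, and $p(D)$ need not be either. Mori (2026) studies a liberal axiom in the presence of other-regarding expected-utility preferences, but his subject is their aggregation into a social ordering.

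\section{Separability without cardinal agreement}\label{sec:sep}

The community \eqref{ex:three} is not separable. It remains to ask whether separability would make blocs harmless, so that interest cardinality could be deleted from Green's theorem with nothing put in its place. The answer depends on the number of agents. Note that idiosyncrasy makes the relations $R_i$ distinct.

\begin{theorem}\label{thm:three}
Let $n\le3$. Assume product structure, separability, \eqref{c:np} for every agent, and \eqref{c:ui}. If the relations $R_i$ are distinct, then the criteria coincide.
\end{theorem}

\begin{proof}
The case $n\le2$ was settled in section \ref{sec:blocs}. Let $n=3$, and suppose that $x$ is a liberal successor of $y$ but is not Pareto superior to it. By \eqref{c:np} there are two losers, and the third agent $j$ gains. Applying \eqref{c:np} to the reverse change shows that $x_j>y_j$. Thus $x\ge y$, and so some increase in a single coordinate makes someone lose.

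A \emph{step} of agent $k$ is an increase of $x_k$ from one given level to another. By separability, who gains or loses from it does not depend on the other coordinates. Agent $k$ gains, so by \eqref{c:np} either both of the others lose or neither does. Call the step \emph{harmful} in the first case. A harmful step exists, and by subdivision every harmful step contains arbitrarily short ones. Call $k$ \emph{safe} if some nondegenerate interval in $D_k$ contains no harmful step.

\emph{Only one agent has harmful steps.} By corollary \ref{cor:div}, two agents form a bloc on some open box. Within the box a step of either one benefits the other, so a safe agent exists.

Next, if one agent is safe, then the other two cannot both have harmful steps. Suppose that $[a,b]\subseteq D_3$ contains no harmful step, where $a<b$, and that 1 and 2 have harmful steps. Inside these choose short harmful steps, beginning at $y_1$ and $y_2$, and put $y=(y_1,y_2,a)$. By compactness and continuity they can be taken so short that $p_3(z_1,z_2,b)>p_3(y)$ for all $z_1$ and $z_2$ in them. Make the step of agent 1, and then raise the third coordinate within $[a,b]$ until $p_3$ is restored. Agent 1 has gained and 3 is indifferent, so by \eqref{c:np} agent 2 has not lost. Do the same with the step of agent 2. At the resulting state $z$, agents 1 and 2 have both gained relative to $y$, agent 3 is indifferent, and $z_3>y_3$. Lowering $z_3$ slightly contradicts \eqref{c:np}.

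If two agents had harmful steps, then the third would not be safe. All three would then have harmful steps, and no one would be safe. So just one agent has harmful steps. Relabel so that she is agent 1.

\emph{The other two agents agree about $x_2$ and $x_3$.} Agent 1 never loses when coordinates rise. Hence \eqref{c:np} gives
\begin{equation}\label{e:both}
p_2(x)\ge p_2(y)\iff p_3(x)\ge p_3(y)\qquad\text{whenever }x\ge y.
\end{equation}
A short harmful step can be made good for agent 2 by raising $x_2$. By \eqref{e:both} it is then made good for agent 3, so $x_2$ matters to 3. Similarly $x_3$ matters to 2. Thus all three coordinates matter to both agents.

A continuous, complete, transitive, separable preference on a product of intervals has a continuous additive representation if at least three coordinates matter to it (Debreu 1960, theorem 3). So one may take $p_2=\sum_kf_k(x_k)$ and $p_3=\sum_kg_k(x_k)$. For $k=2,3$, the functions $f_k$ and $g_k$ are nondecreasing.

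Let a harmful step cost agent 2 the amount $\alpha>0$ and agent 3 the amount $\beta>0$. Combine it with a step of $k\in\{2,3\}$ that has increments $\Delta f_k$ and $\Delta g_k$. By \eqref{e:both}, $\Delta f_k\ge\alpha$ if and only if $\Delta g_k\ge\beta$. Counting the greatest number of nonoverlapping steps with this property that fit inside a given step of $k$, one obtains $\lfloor\Delta f_k/\alpha\rfloor=\lfloor\Delta g_k/\beta\rfloor$ for the given step. Therefore
\[
|\Delta g_k-(\beta/\alpha)\Delta f_k|<\beta .
\]
Shrink the harmful step so that $\beta\to0$. Since $f_2$ is strictly increasing, $\beta/\alpha$ has a finite limit $\lambda$, and $\Delta g_k=\lambda\Delta f_k$ for all steps of $k=2,3$. Since $g_3$ is strictly increasing, $\lambda>0$. After rescaling $p_3$,
\[
p_2=f_1(x_1)+s,\qquad p_3=g_1(x_1)+s,\qquad s=f_2(x_2)+f_3(x_3),
\]
with $f_2$ and $f_3$ strictly increasing.

\emph{They also agree about $x_1$.} Suppose that $f_1-g_1$ is not constant. Then some compact interval contains arbitrarily close points $x_1$ and $y_1$ with
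\[
f_1(x_1)-f_1(y_1)<g_1(x_1)-g_1(y_1).
\]
Fix interior levels $y_2$ and $y_3$. Accompany the move from $y_1$ to $x_1$ by a change in $s$ equal to minus the average of the two displayed differences. If $x_1$ is close enough to $y_1$, this can be done through the third coordinate alone, giving a state $x$, or through the second alone, giving a state $x'$. In either case 2 loses and 3 gains relative to $y$.

Since $x_2=y_2$, nonpaternalism of 2 requires $p_1(x)<p_1(y)$. Since $x'_3=y_3$, nonpaternalism of 3 in the change from $x'$ to $y$ requires $p_1(y)<p_1(x')$. But $x$ and $x'$ have the same first coordinate, and 2 and 3 are indifferent between them. This contradicts the nonpaternalism of 1. Hence $f_1-g_1$ is constant and $R_2=R_3$, contrary to hypothesis.
\end{proof}

The counterexample for larger communities also bears on Green's section 9. There he conjectures that interest cardinality can be replaced by the \emph{publicity of cardinal preference comparisons}. That condition constrains agents $h$ and $i$ only if some $j$ belongs to $S(h)\cap S(i)$. Membership of $j$ in $S(i)$ requires a change that keeps $i$'s interest constant, that is a matter of indifference to everyone except possibly $i$ and $j$, and that someone strictly prefers.\footnote{The subscript of the strict preference appears to be misprinted in Green's definition. The argument below applies whichever agent is meant.} In particular, the condition holds if all the sets $S(i)$ are empty.

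\begin{theorem}\label{thm:four}
For every $n\ge4$ there is a community that satisfies \eqref{a:order}--\eqref{a:thick} and every hypothesis of Green's theorem 2 except interest cardinality, and in which the criteria do not coincide. Its utility functions are additive and strictly increasing in every interest. For $n\ge7$, it can be chosen to satisfy the publicity of cardinal preference comparisons as well.
\end{theorem}

\begin{proof}
Let $m=n-1$ and $X=\R\times[0,1]^m$, with $x_i$ measuring $i$'s interest. For each $k\in I$, divide $I\setminus\{k\}$ into disjoint sets $A_k$ and $B_k$ as follows. If $n\le6$, take $A_1=\emptyset$, and $A_k=\{1\}$ for $k\ge2$. If $n\ge7$, give each set at least three members, with $1\in A_k$ for $k\ge2$. In either case every $B_k$ has at least two members. Put
\[
\varepsilon=\frac1{8n},\qquad \rho(t)=\varepsilon\min\{1,\max\{0,8t\}\},\qquad a_k=3nk,\qquad b_k=a_k+m-\tfrac38 .
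\]
Let $\eta_1=-1$, and $\eta_k=1$ for $k\ge2$. Define
\[
p_i(x)=\sum_{j\in I}x_j+g_i(x_1),\qquad
g_i(t)=\sum_{k:\,i\in A_k}\eta_k\rho(t-a_k)+\sum_{k:\,i\in B_k}\eta_k\rho(t-b_k).
\]

The terms with index $k$ vary only on the intervals $[a_k,a_k+\frac18]$ and $[b_k,b_k+\frac18]$. These are at distance $m-\frac12$ from each other, and they form the two ends of the \emph{window} $[a_k,b_k+\frac18]$. Each window has length $m-\frac14$, and different windows are more than $m+1$ apart. Each $g_i$ has slope at least $-1/n$, and any two of its values differ by less than $\frac18$.

Thus every $p_i$ is continuous, additive, and strictly increasing in all $n$ coordinates, on a product of intervals. This gives all of the required hypotheses except nonpaternalism and the idiosyncrasy of preferences. (Double cancellation is vacuous.)

Consider a change from $y$ to $x$ with $\min_id_i\le0\le\max_id_i$. Put $\tau=x_1-y_1$, $\sigma=\sum_{j\ge2}(x_j-y_j)$, and $c=\tau+\sigma$. Then $|c|<\frac18$, so $|\tau|<m+\frac18$. The interval between $y_1$ and $x_1$ therefore meets at most one window. Let $k$ be its index, or any index if it meets none. Then
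\begin{equation}\label{e:pattern}
d_k=c,\qquad d_i=c+\alpha\quad(i\in A_k),\qquad d_i=c+\beta\quad(i\in B_k),
\end{equation}
where $\alpha$ and $\beta$ are the increments of $\eta_k\rho(\,\cdot-a_k)$ and $\eta_k\rho(\,\cdot-b_k)$. Each of them is zero or has the sign of $\eta_k\tau$. If both are nonzero, then $|\tau|\ge m-\frac12$, so $\sigma$ has the sign opposite to $\tau$ and $|\sigma|>m-1$. Since $\sigma$ is a sum of $m$ terms in $[-1,1]$,
\cond{e:far}{if $\alpha\beta\ne0$, then $\tau(x_j-y_j)<0$ for every $j\ge2$.}

\emph{Nonpaternalism.} Let $i$ be the sole loser in a change. It must be shown that $x_i<y_i$. By \eqref{e:pattern}, either $i=k$, or $i=1$ and $A_k=\{1\}$. In the latter case $\alpha<0$ and $\eta_k=1$, so $\tau<0$. If $i=k=1$, then $\beta>0$ and $\eta_k=-1$, so again $\tau<0$. If $i=k\ge2$, then $\alpha$ and $\beta$ are positive. So $\tau>0$, and \eqref{e:far} gives $x_i<y_i$.

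\emph{Idiosyncrasy.} Given $k$, take $y_1=a_k$, $x_1=b_k+\frac18$, and $\sigma=-\tau-\eta_k\varepsilon$. This is feasible because $|\sigma|<m$. Then $d_k=-\eta_k\varepsilon$, and $d_i=0$ for $i\ne k$. This change or its reverse is the one required.

\emph{Failure of coincidence.} Take $y_1=b_2+\frac18$, $x_1=b_2$, $y_2=0$, and $x_2=\frac18+\frac\varepsilon2$, and hold the other coordinates fixed. Agents 1 and 2 each gain $\varepsilon/2$, so $x$ is a liberal successor of $y$. Every member of $B_2$ loses $\varepsilon/2$.

\emph{Publicity.} Let $n\ge7$, and consider a change about which exactly one or two agents are not indifferent. Then \eqref{e:pattern} applies, and each of $A_k$ and $B_k$ contains an indifferent agent. Hence $\alpha=\beta=-c$, and $c\ne0$ because someone is not indifferent. By \eqref{e:far}, no agent's interest is constant. So every $S(i)$ is empty.
\end{proof}

Thus the conjecture fails as stated, because the proposed condition can hold vacuously. With diverse preferences its conclusion is true by corollary \ref{cor:div}, and no cardinality condition of either kind is needed.

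\section{Examples and conclusion}

Green's example of a nonseparable community has the maximin utility functions $p_i=\min\{x_i/2,x_j,x_k\}$. These violate \eqref{a:based}, because an agent is indifferent to a small advance in her own interest when someone else is much poorer. The characterization extends to such preferences on the open orthant.

\begin{proposition}
Replace \eqref{a:based} by the assumptions that $x\gg y$ implies $p(x)\gg p(y)$ and that no $D_i$ has a least element. Then the criteria coincide if and only if blocs are nonpaternalistic.
\end{proposition}

\begin{proof}
Parts (a)--(c) of lemma \ref{lem:rep} do not use \eqref{a:based}. Both properties in question follow from \eqref{c:M}, so it suffices to derive \eqref{c:M} from each. Let $(x,y)$ satisfy its hypothesis, and put $y'=y-\varepsilon\one$, which lies in $D$ for small $\varepsilon>0$. For every $i$, either $x_i>y'_i$ or $p_i(x)>p_i(y')$.

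Suppose that the criteria coincide. Either $x\gg y'$ or $x$ is a liberal successor of $y'$, so $p(x)\ge p(y')$. Suppose instead that blocs are nonpaternalistic. Lemma \ref{lem:contact} with $\xi^i=\one$ and lemma \ref{lem:slide} establish \eqref{c:M} on $U^2$. Approximating $(x,y')$ from $U^2$ again gives $p(x)\ge p(y')$. In both cases let $\varepsilon\to0$.
\end{proof}

Free disposal, on the other hand, cannot be replaced by the mere requirement that $D$ be open and connected. Let $D\subseteq\R^4$ consist of the points at distance less than $\frac14$, in the maximum norm, from the polygonal path through
\[
(0,0,0,0),\quad(3,3,0,0),\quad(3,3,-3,1),\quad(0,0,0,1).
\]
Put $p_i=\min\{x_i,2x_i-2\}$ if $i\le2$ and $x_4>\frac12$, and $p_i=x_i$ otherwise. The two formulas agree near any point of $D$ with $x_4=\frac12$. So $p$ is continuous and every agent is locally selfish. Hence preferences are diverse and \eqref{c:ui} holds, as do all the standing assumptions except \eqref{a:free}.

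Agents 3 and 4 are clearly nonpaternalistic. Suppose that 1 loses in a change with $x_1\ge y_1$. Then $x_4>\frac12\ge y_4$ and $y_1\le x_1<2$. So $y$ is near the first edge of the path, and $x$ is near a point $(h,h,-h,1)$ of the last. If 3 does not lose, then $h<\frac12$, and so $p_2(x)<-\frac12<p_2(y)$. Thus 1 is nonpaternalistic, and by symmetry so is 2. Nevertheless the last vertex is a liberal successor of the first at which 1 and 2 lose. Exactly which domains support theorem \ref{thm:main} is not determined here.

Finally, the communities covered by corollary \ref{cor:div} include robust ones. Let $n\ge2$ and $D=\R^n$. Let $M$ be the matrix with $2$ on the diagonal and $1$ elsewhere. Its inverse has positive diagonal entries and negative off-diagonal entries. Choose a closed ball about $M$ consisting of positive matrices whose inverses have the same signs, and let $p$ be any continuously differentiable map whose Jacobian stays in that ball. Then $d(x,y)=\bar M(x-y)$ for an average $\bar M$ of Jacobians. Positivity of $\bar M$ gives \eqref{c:ui}, and the signs of $\bar M^{-1}$ give \eqref{c:np}. Preferences are diverse because $p$ is an open map. Separability and interest cardinality, by contrast, can be destroyed by arbitrarily small perturbations of $p$.

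Green ends with disputes over education and medicine, in which people agree about what is good for a person but not about how much it matters. He leaves it uncertain whether Paretian analysis still speaks for the liberal principle in such cases. Under the assumptions of this paper, and given one unambiguous improvement, it does so unless some person or some exactly like-minded group is paternalistic.

\section*{References}

\entry Berestycki, H., and L. Nirenberg, (1991), ``On the Method of Moving Planes and the Sliding Method,'' \textsl{Boletim da Sociedade Brasileira de Matem\'atica,} \textbf{22}, 1--37.

\entry Bergstrom, T., (1999), ``Systems of Benevolent Utility Functions,'' \textsl{Journal of Public Economic Theory,} \textbf{1}, 71--100.

\entry Debreu, G., (1954), ``Representation of a Preference Ordering by a Numerical Function,'' in \textsl{Decision Processes,} Thrall, Coombs, and Davis, eds., Wiley: New York, NY.

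\entry Debreu, G., (1960), ``Topological Methods in Cardinal Utility Theory,'' in \textsl{Mathematical Methods in the Social Sciences, 1959,} Arrow, Karlin, and Suppes, eds., Stanford University Press: Stanford, CA.

\entry Galichon, A., L. Samuelson, and L. Vernet, (2025), ``Unified Gross Substitutes and Inverse Isotonicity for Equilibrium Problems,'' \textsl{Theoretical Economics,} \textbf{20}, 941--971.

\entry Green, E.J., (2019), ``J.~S.~Mill's Liberal Principle and Unanimity,'' arXiv:1903.07769. (First draft, 1994.)

\entry Heifetz, A., E. Minelli, and H. Polemarchakis, (2023), ``Affective Interdependence and Welfare,'' arXiv:2305.10165. (Revised January 2026 as CRETA Discussion Paper 76, University of Warwick.)

\entry Mill, J.S., (1859), \textsl{On Liberty,} Parker: London, England.

\entry Mori, J., (2026), ``Individual Sovereignty and Other-Regarding Preferences,'' arXiv:2606.25904.

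\entry Ray, D., and R. Vohra, (2020), ``Games of Love and Hate,'' \textsl{Journal of Political Economy,} \textbf{128}, 1789--1825.

\entry Rheinboldt, W.C., (1970), ``On M-Functions and Their Application to Nonlinear Gauss--Seidel Iterations and to Network Flows,'' \textsl{Journal of Mathematical Analysis and Applications,} \textbf{32}, 274--307.

\end{document}
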